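\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\mathscr X}
\newcommand{\Tw}{\|T(t)\|^2_{\mathcal L(\mathscr X_w,\mathscr X)}}

\title{Weighted-History Transfer for Arbitrary Nonincreasing Memory Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

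\begin{abstract}
We consider second-order systems with infinite memory whose kernel $m$ is only positive, nonincreasing and integrable. Under several conditions on $m$ and on a weight $w$, Bomisso showed that the squared semigroup norm, from the weighted history space to the energy space, is comparable to the squared norm $\rho_w(t)$ of the right translation. The case of flat zones and jumps was left open. We prove this law for every weight and every doubling kernel, and for a larger class containing all log-convex kernels that do not decay exponentially. The only condition on the system is uniform decay of the solutions without prehistory, and this condition is necessary. The law holds along each trajectory, with an exact constant. For a completely arbitrary kernel, the slowest decay among stable systems is that of a scalar creep equation. This gives a necessary and sufficient condition on $(m,w)$ for the law to hold for all stable systems. The condition fails for a kernel that differs from $(1+s)^{-3}$ by at most a logarithmic factor.
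\end{abstract}

\maketitle

\section{Introduction}

In Dafermos' formulation of viscoelasticity \cite{Daf}, the past motion is part of the state and is translated towards larger ages. The motion dissipates energy, while the kernel gradually forgets the past. If the kernel decays slowly, only the second process should remain visible at large times. This suggests the question studied here: \emph{for which kernels and which systems does the coupled energy decay exactly like the freely translated history?}

Upper bounds for general kernels and prescribed histories were obtained by energy methods, for instance by Guesmia and Messaoudi \cite{GM} and by Jin, Liang and Xiao \cite{JLX}. Chepyzhov and Pata \cite{ChP} identified the resonance caused by step kernels, and Pata \cite{Pata} proved exponential stability for almost flat kernels. Conti and Pata \cite{CP} allowed flat zones and jumps in the equation without prehistory, and showed that its energy cannot decay faster than the kernel. Conti, Dell'Oro and Pata \cite{CDP} bounded the semigroup from below by the translation. On the side of Volterra equations, Hannsgen and Wheeler \cite{HW} derived precise rates from weighted integrability of resolvents, and Appleby and Reynolds \cite{AR} treated scalar equations with subexponential kernels.

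The closest result is due to Bomisso \cite[Corollary~2.21]{B1}. Let $T(t)$ be the semigroup on the energy space $\XX$, let $\XX_w$ be the space of states whose centered history lies in $L^2(mw)$, and let $\kappa(t)=\int_t^\infty m$. The result is the law
\begin{equation}\label{eq:law}
 c\rho_w(t)\le\Tw\le C\rho_w(t)\quad(t\ge0),\qquad
 \rho_w(t)=\operatorname*{ess\,sup}_{r>0}\frac{m(r+t)}{m(r)w(r)} .
\end{equation}
It is proved for systems with a multiplier estimate and for bounded, locally absolutely continuous kernels. Its hypotheses are (K1) $-m'(s)\ge a_*m(s)/(1+s)$, (K2) the doubling property $m(s)\le Cm(2s)$ for $s\ge1$, and a condition (W) on the weight. In addition, either $\kappa\le C\rho_w$, or $m$ has a finite first moment, $\kappa(s)\le C(1+s)m(s)$ and $\rho_w\in L^1$. Remark~2.23 of \cite{B1} asks whether (K1), which forbids flat zones, can be dropped. The sequel \cite{B2} characterizes transfer and finds asymptotic constants in a different setting, with diffusive states, a bounded observation, and completely monotone kernels of regular variation. The form of our equivalence theorem follows that paper.

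Our first result, Theorem~\ref{thm:main}, answers the question of \cite{B1} and removes every listed hypothesis other than (K2). It also replaces (K2) by a weaker condition, called tail regularity, which admits stretched exponentials. The kernel may have flat zones, jumps, a singularity at the origin and an infinite first moment. For such kernels, \eqref{eq:law} holds for all weights if and only if the solutions without prehistory decay uniformly. We call such a system stable. Its trajectories satisfy, for every $\eta>0$,
\[
 \Bigl|E(t)-\frac\gamma2H_{\xi_0}(t)\Bigr|\le\eta H_{\xi_0}(t)+C_\eta m(t)E(0),\qquad t\ge1,
\]
where $E$ is the energy, $\gamma$ the coupling constant and $H_{\xi_0}$ the energy of the translated initial history. This determines the rate of each individual trajectory. All systems covered by \cite{B1} are stable.

It is natural to expect that \eqref{eq:law} needs no condition at all on a kernel of subexponential decay. Proposition~\ref{prop:counter} disproves this. Our second result, Theorem~\ref{thm:all}, gives the statement that is true for every kernel and every weight. The function $\rho_w$ is the first member of a family $\rho_{w,q}$, $0\le q<1$, defined by a scalar renewal equation. Each stable system decays at least as fast as some $\rho_{w,q}$, and for each $q$ some damped oscillator decays no faster. Thus \eqref{eq:law} holds for all stable systems exactly when $\rho_{w,q}\le C_q\rho_w$ for all $q<1$.

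The method differs from the dyadic energy argument of \cite{B1}. We multiply the solution by $e^{t/L}$, in the spirit of Combes and Thomas \cite{CT}. Ages below $L$ then give a small perturbation of an $L^2$ estimate. Ages above $L$ give a scalar renewal inequality whose constant does not depend on $L$. The comparison with $\rho_{w,q}$ uses the ``single big jump'' bound from the theory of heavy tails \cite{FKZ}.

Section~\ref{sec:abstract} proves the two theorems. Section~\ref{sec:appl} contains the applications and the counterexample, and Section~\ref{sec:concl} concludes.

\section{Abstract framework and the transfer theorems}\label{sec:abstract}

\subsection{Forms, kernels and history spaces}

We keep the mechanical setting of \cite{B1}. Thus $V\hookrightarrow H\hookrightarrow V'$ is a Gelfand triple of complex Hilbert spaces, and $a,d$ are continuous sesquilinear forms on $V$. The form $a$ is Hermitian and coercive, and $\Real d(v,v)\ge0$. The associated operators are $A,\mathcal D:V\to V'$. We fix $\gamma>0$, a Hilbert space $Y\neq\{0\}$ and $\ell\in\mathcal L(V,Y)$, with adjoint $\ell^*:Y\to V'$.

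A \emph{kernel} is a positive, nonincreasing, right-continuous and integrable function $m$ on $(0,\infty)$. Let $\nu$ be the measure with $m(s)=\nu((s,\infty))$, and put
\[
 \kappa_0=\int_0^\infty m(s)\,ds=\int s\,d\nu(s),\qquad \bar m=\min\{m,m(1)\},\qquad m_L=m\one_{(L,\infty)} .
\]
We write $(k*h)(t)=\int_0^tk(t-s)h(s)\,ds$ and denote Laplace transforms by a hat. The notation $f\asymp g$ means $cf\le g\le Cf$. Constants may depend on the system and the kernel, but not on time or on the data unless this is stated.

Let $\mathcal M_m=L^2(m\,ds;Y)$ and $Jz=\int_0^\infty m(s)z(s)\,ds$. The system is
\begin{equation}\label{eq:system}
 u_{tt}+Au+\mathcal Du_t+\gamma\ell^*Jz=0,\qquad z_t+z_s=\ell u_t,\qquad z(t,0)=0 .
\end{equation}
For $x=(u,v)\in X=V\times H$ we set $\|x\|^2=a(u,u)+\|v\|_H^2$. The energy space is $\XX=X\times\mathcal M_m$, with $\|(x,z)\|^2=\|x\|^2+\gamma\|z\|_{\mathcal M_m}^2$. The right translation is a contraction semigroup on $\mathcal M_m$, with generator $\mathcal G=-\partial_s$. Define
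\[
 \mathscr A(u,v,z)=(v,\,-Au-\mathcal Dv-\gamma\ell^*Jz,\,\ell v+\mathcal Gz)
\]
on the states with $v\in V$, $z\in D(\mathcal G)$ and second component of the image in $H$. Then
\[
 \Real\langle\mathscr AU,U\rangle=-\Real d(v,v)+\gamma\Real(\mathcal Gz,z)_{\mathcal M_m}\le0 .
\]
The Lax--Milgram argument in \cite[Theorem~2.2]{B1} shows that $\lambda-\mathscr A$ is onto for $\lambda>0$, and it uses no regularity of $m$. Hence $\mathscr A$ generates a contraction semigroup $T(t)$.

Write $T(t)U_0=(x(t),z(t))$ and $E(t)=\frac12\|T(t)U_0\|^2$. The centered history is $\xi_0=z_0-\ell u_0$. Put $\varphi(t)=\ell u(t)$ for $t\ge0$ and $\varphi(-r)=-\xi_0(r)$ for $r>0$. Integration along characteristics and density give $z(t,s)=\varphi(t)-\varphi(t-s)$. The generated and inherited energies are
\[
 G(t)=\int_0^tm(s)\|\varphi(t-s)\|^2ds,\qquad H_{\xi_0}(t)=\int_0^\infty m(t+r)\|\xi_0(r)\|^2dr .
\]
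The norm of $z(t)$ differs from $(G+H_{\xi_0})^{1/2}$ by at most $\kappa_0^{1/2}\|\varphi(t)\|$. Therefore, for each $\eta>0$,
\begin{equation}\label{eq:energy}
 |2E-\gamma(G+H_{\xi_0})|\le\eta(G+H_{\xi_0})+C_\eta\|x\|^2,\qquad\text{and}\qquad E\asymp\|x\|^2+G+H_{\xi_0}.
\end{equation}

A \emph{weight} is any measurable $w:(0,\infty)\to[1,\infty)$. Put $\|\xi\|_w^2=\int_0^\infty mw\|\xi\|^2$. The space $\XX_w$ is defined by the norm $\|U_0\|_{\XX_w}^2=\|U_0\|^2+\|\xi_0\|_w^2$. Clearly $\sup\{H_{\xi}(t):\|\xi\|_w\le1\}=\rho_w(t)$. As in \cite{CDP,B1}, the data $(0,0,\xi)$ and \eqref{eq:energy} give the lower bound in \eqref{eq:law} for every system, kernel and weight.

\subsection{Exponentially weighted solutions}

Let $\iota(u,v)=(u,v,\ell u)$ and $\pi(x,z)=x$. The range of $\iota$ consists of the data without prehistory, that is, with $\xi_0=0$. The operators $S(t)=\pi T(t)\iota$ on $X$ are uniformly bounded and strongly continuous. For general data,
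\[
 Jz=\kappa_0\varphi-m*\varphi+F,\qquad F(t)=\int_0^\infty m(t+r)\xi_0(r)\,dr .
\]
Put $f(t)=\int_0^\infty m(t+r)\|\xi_0(r)\|\,dr$. Fubini's theorem gives
\[
 F(t)=\int_t^\infty\!\int_{(\tau,\infty)}\xi_0(s-\tau)\,d\nu(s)\,d\tau ,
\]
and the same formula for $f$ with $\|\xi_0\|$. So $F$ and $f$ are absolutely continuous, and
\begin{equation}\label{eq:F}
 \|F\|\le f\le f(0)\le CE(0)^{1/2},\qquad\|F'\|\le-f' .
\end{equation}
If $\|\xi_0\|\le1$ almost everywhere, then $f\le\kappa$ and $-f'\le m$.

The force $\gamma\ell^*F$ takes values in $V'$, so we lift it. Put
\[
 \widetilde A=A+\gamma\kappa_0\ell^*\ell,\qquad N=\gamma\widetilde A^{-1}\ell^*\in\mathcal L(Y,V),\qquad Q=\ell N .
\]
For $u=Ny$ we have $a(u,u)+\gamma\kappa_0\|\ell u\|^2\le\gamma\|y\|\|\ell u\|$. Since $a(u,u)\ge c\|\ell u\|^2$, this gives $\kappa_0\|Q\|<1$. For $g\in W^{1,1}_{\rm loc}([0,\infty);Y)$, let $p$ solve $p=g+Q\,m*p$. Then $p(0)=g(0)$ and $p'=g'+mQg(0)+Q\,m*p'$. With $\varrho=\sum_{j\ge1}\|Q\|^jm^{*j}\in L^1$, we obtain
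\begin{equation}\label{eq:p}
 \|p\|\le\|g\|+\varrho*\|g\|,\qquad\|p'\|\le\|\tilde g\|+\varrho*\|\tilde g\|,\qquad\text{where }\tilde g=g'+mQg(0).
\end{equation}
Define
\[
 (\mathcal Bg)(t)=(Np(t),0)-S(t)(Np(0),0)-\bigl(S*(Np',0)\bigr)(t).
\]

\begin{lemma}[Representation]\label{lem:rep}
Let $\eps\in\mathbb R$. Let $x_\eps,\varphi_\eps,F_\eps$ be the products of $x,\varphi,F$ with $e^{\eps t}$ on $[0,\infty)$, and let $b_\eps(s)=(e^{\eps s}-1)m(s)$. Then
\begin{equation}\label{eq:rep}
 x_\eps=Sx_0+\eps S*x_\eps+\mathcal B(b_\eps*\varphi_\eps-F_\eps).
\end{equation}
Moreover $b_\eps*\varphi_\eps$ vanishes at $0$, and
\begin{equation}\label{eq:H1}
 \|b_\eps*\varphi_\eps\|_{H^1(0,t)}\le\int_{(0,t]}\|\varphi_\eps\|_{L^2(0,t-s)}\,d\nu_\eps(s),\qquad
 d\nu_\eps=|e^{\eps s}-1|(m\,ds+d\nu)+|\eps|e^{\eps s}m\,ds .
\end{equation}
\end{lemma}
\begin{proof}
We have $b_\eps(0+)=0$, because $sm(s)\to0$ as $s\to0$. The derivative of $b_\eps$ is the locally finite measure $\eps e^{\eps s}m\,ds-(e^{\eps s}-1)d\nu$. Minkowski's inequality gives \eqref{eq:H1}.

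For real $\lambda>0$, define $\mathcal P_\lambda:V\times V\to V\times V'$ by
\[
 \mathcal P_\lambda(u,v)=\bigl(\lambda u-v,\ \lambda v+\mathcal Dv+\widetilde Au-\gamma\hat m(\lambda)\ell^*\ell u\bigr).
\]
This map is injective, since $a$ is coercive and $\hat m(\lambda)\le\kappa_0$. The first two components of $(\lambda-\mathscr A)\widehat U=U_0$ give $\mathcal P_\lambda\hat x=x_0-(0,\gamma\ell^*\widehat F)$. In particular $\mathcal P_\lambda\widehat S(\lambda)=I$ on $X$. Next,
\[
 \mathcal P_\lambda(N\hat p,0)=\bigl(\lambda N\hat p,\gamma\ell^*(\hat p-\hat mQ\hat p)\bigr)=(\lambda N\hat p,\gamma\ell^*\hat g),\qquad
 \widehat{\mathcal Bg}=(N\hat p,0)-\widehat S(\lambda)(\lambda N\hat p,0),
\]
so that $\mathcal P_\lambda\widehat{\mathcal Bg}=(0,\gamma\ell^*\hat g)$. For $\lambda>|\eps|$ we also have
\[
 \mathcal P_\lambda(u,v)=\mathcal P_{\lambda-\eps}(u,v)+\eps(u,v)+(0,\gamma\hat b_\eps(\lambda)\ell^*\ell u).
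\]
Apply this to $\hat x_\eps(\lambda)=\hat x(\lambda-\eps)$. The Laplace transforms of the two sides of \eqref{eq:rep} then have the same image under $\mathcal P_\lambda$, and hence they coincide.
\end{proof}

\subsection{The stability hypothesis}

\begin{definition}
System \eqref{eq:system} is \emph{stable} if $\|S(t)\|_{\mathcal L(X)}\to0$ as $t\to\infty$.
\end{definition}

No rate is prescribed in this definition. For $y\in C([0,\infty);X)$ we write
\[
 [y]_t=\|y\|_{L^2(0,t)}+\sup_{[0,t]}\|y\|.
\]

\begin{proposition}[Forced estimates]\label{prop:forced}
The system is stable if and only if $\sup_{\Real\lambda>0}\|\widehat S(\lambda)\|<\infty$. In that case, uniformly in $t>0$,
\begin{gather}
 [Sx_0]_t\le C\|x_0\|,\qquad[S*h]_t\le C\|h\|_{L^2(0,t)},\label{eq:f1}\\
 [\mathcal Bg]_t\le C\|g\|_{H^1(0,t)}\ \text{ if }g(0)=0,\qquad
 [\mathcal Bg]_t\le C\bigl(\|g(0)\|+\|g\|_{W^{1,1}(0,t)}\bigr).\label{eq:f2}
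\end{gather}
\end{proposition}
\begin{proof}
\emph{Stability implies the frequency bound.} For data $(0,0,\xi_0)$ with $\|\xi_0\|\le1$, formula \eqref{eq:rep} with $\eps=0$ gives $x=-\mathcal BF$. By \eqref{eq:p}, $\|p\|\le\kappa+\varrho*\kappa$ and $\|p'\|\le2(m+\varrho*m)$. The convolution of an integrable function with a bounded function tending to zero tends to zero. Hence $\|x(t)\|\to0$ uniformly in such $\xi_0$.

Now let $\Real\lambda>0$ and $U=(\lambda-\mathscr A)^{-1}\iota x_0$. Its history component is $(1-e^{-\lambda s})\ell u$, so its centered history is bounded pointwise by $C\|\pi U\|$. By stability and the previous step, there is $\tau$, independent of $\lambda$ and $x_0$, with $\|\pi T(\tau)U\|\le\frac12\|\pi U\|$. The identity
\begin{equation}\label{eq:quasi}
 U=e^{-\lambda t}T(t)U+\int_0^te^{-\lambda s}T(s)\iota x_0\,ds
\end{equation}
at $t=\tau$ gives $\|\widehat S(\lambda)x_0\|=\|\pi U\|\le C\tau\|x_0\|$.

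\emph{The frequency bound implies the estimates.} Plancherel's theorem and causality give $\|S*h\|_{L^2(0,t)}\le C\|h\|_{L^2(0,t)}$. Put $W=T*(\iota h)$, so that $\pi W=S*h$. The history component of $W$ is given by the characteristic formula with zero past. Hence $\|W\|_{L^2(0,t)}\le C\|\pi W\|_{L^2(0,t)}$. Dissipativity yields
\[
 \|W(t)\|^2\le2\int_0^t\|\iota h\|\|W\|\,ds\le C\|h\|^2_{L^2(0,t)}.
\]
This proves the second bound in \eqref{eq:f1}. If $g(0)=0$, then \eqref{eq:p} gives $\|p\|_{H^1(0,t)}\le C\|g\|_{H^1(0,t)}$, and $\sup\|p\|^2\le2\|p\|_{L^2}\|p'\|_{L^2}$. The first bound in \eqref{eq:f2} follows.

Next take $\xi_0=0$ and $\eps=-1$ in \eqref{eq:rep}:
\[
 Sx_0=x_{-1}+S*x_{-1}-\mathcal B(b_{-1}*\varphi_{-1}).
\]
Here $\|x_{-1}(t)\|\le Ce^{-t}\|x_0\|$, and $\nu_{-1}$ has mass at most $3\kappa_0$. With \eqref{eq:H1}, this proves the first bound in \eqref{eq:f1}. Minkowski's inequality then gives $[S*h]_t\le C\|h\|_{L^1(0,t)}$, and \eqref{eq:p} gives the second bound in \eqref{eq:f2}.

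Finally, for $\xi_0=0$, \eqref{eq:energy} gives $tE(t)\le\int_0^tE\le C\int_0^t\|x\|^2\le C\|x_0\|^2$. So the system is stable.
\end{proof}

We now verify stability under the usual structural conditions. The first is the multiplier estimate
\begin{equation}\label{eq:M}\tag{M}
 \int_0^\tau\|x(t)\|^2dt\le C_0\Bigl(E(0)+\int_0^\tau\|z(t)\|^2_{\mathcal M_m}dt\Bigr)\quad\text{for all $\tau>0$ and }U_0\in D(\mathscr A).
\end{equation}
It follows by integrating hypotheses (H1) and (H2) of \cite[Assumption~2.3]{B1}. The second is the nonresonance condition
\begin{equation}\label{eq:N}\tag{N}
 \liminf_{\omega\to\infty}\psi(\omega)>0,\qquad\text{where}\quad\psi(\omega)=\int(1-\cos\omega s)\,d\nu(s)=\omega\int_0^\infty m(s)\sin\omega s\,ds .
\end{equation}
By the Riemann--Lebesgue lemma, \eqref{eq:N} holds whenever $m'\ne0$ on a set of positive measure. This includes every locally absolutely continuous kernel. Under \eqref{eq:N} we have $\inf_{|\omega|\ge\delta}\psi>0$ for each $\delta>0$. Indeed $\psi$ is even and continuous, and it vanishes at all integer multiples of any of its zeros.

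\begin{proposition}[Sufficient conditions for stability]\label{prop:stable}
Each of the following conditions implies stability.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\|v\|_H^2\le C\Real d(v,v)$ and $|d(v,u)|\le C(\Real d(v,v))^{1/2}\|u\|_V$ for $u,v\in V$.
\item \eqref{eq:M} holds, and either \eqref{eq:N} holds or $\|\ell v\|^2\le C\Real d(v,v)$ for $v\in V$.
\item $d=0$, $\|u\|_V\le C\|\ell u\|$ for $u\in V$, and \eqref{eq:N} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\lambda=\sigma+i\omega$ with $\sigma>0$, and let $U=(x,z)=(\lambda-\mathscr A)^{-1}\iota x_0$ with $x=(u,v)$. We must show that $\|x\|\le C\|x_0\|$. We have $v=\lambda u-u_0$, $z=(1-e^{-\lambda s})\ell u$ and $\|U\|\le C\|x\|$. Fubini's theorem gives $-2\Real(\mathcal Gz,z)=\int\|z\|^2d\nu$, and $|1-e^{-i\omega s}|\le2|1-e^{-\lambda s}|$. The real part of $\langle(\lambda-\mathscr A)U,U\rangle$ therefore yields
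\begin{equation}\label{eq:s1}
 \sigma\|x\|^2+\Real d(v,v)+\psi(\omega)\|\ell u\|^2\le C\|x_0\|\|x\| .
\end{equation}
Test the second equation with $u$ and use $\lambda(v,u)_H=2\sigma(v,u)_H-\|v\|_H^2-(v,u_0)_H$. With \eqref{eq:s1}, this gives
\begin{equation}\label{eq:s2}
 \bigl|a(u,u)-\|v\|_H^2+\Real d(v,u)+\gamma(\kappa_0-\Real\hat m(\lambda))\|\ell u\|^2\bigr|\le C\|x_0\|\|x\| .
\end{equation}
Note that $0\le\kappa_0-\Real\hat m\le2\kappa_0$. Under (i), the claim follows directly from \eqref{eq:s1} and \eqref{eq:s2}.

In the other cases let $\delta>0$ be small. If $\sigma\ge\delta$, the claim follows from \eqref{eq:s1}. If $|\lambda|\le2\delta$, it follows from \eqref{eq:s2} and $\|v\|_V\le2\delta\|u\|_V+\|u_0\|_V$. There remains the region $\sigma<\delta\le|\omega|$. There \eqref{eq:s1} gives
\begin{equation}\label{eq:s3}
 \|\ell u\|^2\le C_\delta\|x_0\|(\|x\|+\|x_0\|),
\end{equation}
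either by \eqref{eq:N} or by $\lambda\ell u=\ell v+\ell u_0$. Under (iii), \eqref{eq:s3} controls $u$, and \eqref{eq:s2} then controls $v$.

Under (ii), apply \eqref{eq:M} to $T(t)U$. If $\sigma\tau\le1$, then \eqref{eq:quasi} gives $\|T(t)U-e^{\lambda t}U\|\le C\tau\|x_0\|$ on $[0,\tau]$. Hence
\[
 \tau\|x\|^2\le C_1\bigl(\|x\|^2+\tau\|\ell u\|^2+\tau^3\|x_0\|^2\bigr),
\]
with $C_1$ independent of $\tau$ and $\delta$. Choose $\tau=2C_1$ and $\delta\le1/\tau$, and apply \eqref{eq:s3}.
\end{proof}

\subsection{A renewal inequality}

Both theorems rest on the next estimate, which holds for every kernel. We write $e_L(t)=e^{-t/L}$.

\begin{proposition}\label{prop:key}
Let the system be stable. There are $C_*>0$ and $L_0\ge2$ with the following property. For every $L\ge L_0$ and every trajectory, the continuous function $Z(t)=e^{-t/L}[x_{1/L}]_t$ satisfies
\begin{gather}
 \|x(t)\|\le Z(t)\le e^{s/L}Z(t+s),\qquad s,t\ge0,\label{eq:harnack}\\
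 Z\le C_*\bigl(E(0)^{1/2}e_L+e_L*f+m_{L-1}*Z\bigr).\label{eq:key}
\end{gather}
In particular, $C_*$ does not depend on $L$.
\end{proposition}
\begin{proof}
Property \eqref{eq:harnack} holds because $[\,\cdot\,]_t$ is nondecreasing in $t$. Put $\eps=1/L$. By \eqref{eq:F} and an integration by parts,
\[
 \|F_\eps\|_{W^{1,1}(0,t)}\le\int_0^te^{\eps s}\bigl((1+\eps)f-f'\bigr)ds\le f(0)+2\int_0^te^{\eps s}f(s)\,ds .
\]
Lemma~\ref{lem:rep} and Proposition~\ref{prop:forced} give, with $C$ independent of $L$,
\[
 [x_\eps]_t\le C\Bigl(E(0)^{1/2}+\int_0^te^{\eps s}f(s)\,ds+\eps[x_\eps]_t+\int_{(0,t]}[x_\eps]_{t-s}\,d\nu_\eps(s)\Bigr).
\]
On $(0,L]$ we have $e^{\eps s}-1\le2s/L$. Therefore
\[
 \nu_\eps((0,L])\le2\int_0^\infty m(s)\min\{1,s/L\}\,ds+\frac{(2+e)\kappa_0}{L}\longrightarrow0\quad\text{as }L\to\infty .
\]
For large $L$, the term $\eps[x_\eps]_t$ and the integral over $(0,L]$ are absorbed on the left. On $(L,\infty)$ we have $d\nu_\eps\le e^{\eps s}(2m\,ds+d\nu)$. Multiplication by $e^{-\eps t}$ gives
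\[
 Z(t)\le C\Bigl(E(0)^{1/2}e_L(t)+(e_L*f)(t)+\int_{(L,t]}Z(t-s)\,(m\,ds+d\nu(s))\Bigr).
\]
By \eqref{eq:harnack}, $Z(t-s)\le e\int_{s-1}^sZ(t-r)\,dr$. Since $\nu((r,r+1))\le m(r)$, the integral against $\nu$ is at most $e\,(m_{L-1}*Z)(t)$.
\end{proof}

\subsection{The two-sided transfer for tail-regular kernels}

For $L\ge1$, let $\vartheta(L)\in[0,\infty]$ be the norm, on the scalar space $L^2(\bar m\,dr)$, of the operator
\[
 (K_Lh)(r)=\int_L^\infty m(s)h(r+s)\,ds .
\]

\begin{definition}
A kernel is \emph{tail-regular} if it satisfies the following two conditions.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item For every $\eps>0$ there is $C_\eps$ such that $\bar m(r)\le C_\eps e^{\eps s}\bar m(r+s)$ for all $r,s>0$.
\item $\vartheta(L)\to0$ as $L\to\infty$.
\end{enumerate}
\end{definition}

These conditions are unchanged when $\bar m$ is replaced by a comparable function. The convolution bound in (ii) below is familiar from the work of Chover, Ney and Wainger \cite{CNW}.

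\begin{proposition}\label{prop:class}
A kernel is tail-regular in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $m(s)\le Cm(2s)$ for $s\ge1$.
\item \textup{(R1)} holds and $\bar m*\bar m\le C\bar m$.
\item $m$ is log-convex on a half-line and $t^{-1}\log m(t)\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(ii) By the Cauchy--Schwarz inequality, $|K_Lh(r)|^2\le\kappa(L)\int_0^\infty\bar m(s)|h(r+s)|^2ds$. Integration against $\bar m(r)\,dr$ gives $\vartheta(L)^2\le C\kappa(L)$.

(i) The function $\bar m$ is doubling on $(0,\infty)$, so $\bar m(s)\ge c(1+s)^{-k}$ for some $k$. Separating the cases $r\ge s$ and $r<s$ gives $\bar m(r)\le C(1+s)^k\bar m(r+s)$. Moreover $(\bar m*\bar m)(t)\le2\kappa_0\bar m(t/2)\le C\bar m(t)$. Thus (ii) applies.

(iii) After a modification on a bounded interval, we may replace both $m$ and $\bar m$ by $e^{-g}$, where $g$ is finite, concave and nondecreasing on $[0,\infty)$, and $g(s)=o(s)$. Then (R1) follows from $g(r+s)-g(r)\le g(s)-g(0)$. The operator $K_L$ is unitarily equivalent to the operator on $L^2(dr)$ given by
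\[
 h\mapsto\int_L^\infty k(r,s)h(r+s)\,ds,\qquad k(r,s)=m(s)\Bigl(\frac{m(r)}{m(r+s)}\Bigr)^{1/2}.
\]
If $r\ge s/2$, concavity gives $g(r+s)-g(r)\le2[g(s)-g(s/2)]$, so $k(r,s)\le m(s/2)$. If $r<s/2$, it gives $g(r+s)-g(s)\le g(s)-g(s/2)$, so $k(r,s)^2\le m(r)m(s/2)$. We bound the first part by Minkowski's inequality and the second by its Hilbert--Schmidt norm. This yields $\vartheta(L)\le C(\kappa(L/2)+\kappa(L/2)^{1/2})$.
\end{proof}

\begin{theorem}[Two-sided transfer]\label{thm:main}
Let $m$ be tail-regular. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The system is stable.
\item For every $\eta>0$ there is $C_\eta$ such that all $U_0\in\XX$ and $t\ge0$ satisfy
\begin{equation}\label{eq:point}
 \Bigl|E(t)-\frac\gamma2H_{\xi_0}(t)\Bigr|\le\eta H_{\xi_0}(t)+C_\eta\bar m(t)E(0).
\end{equation}
\item The law \eqref{eq:law} holds for every weight.
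\item $\Tw\to0$ for some weight.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). For $t\le1$ the estimate follows from $E(t)+H_{\xi_0}(t)\le CE(0)$. Let $t\ge1$. Fix $L\ge L_0$ with $C_*\vartheta(L-1)\le\frac12$, and let $Z$ be as in Proposition~\ref{prop:key}. For scalar functions $h$, put
\[
 |h|_t^2=\int_0^t\bar m(t-s)|h(s)|^2ds .
\]
The reflection $h\mapsto h(t-\cdot)\one_{(0,t)}$ is an isometry into $L^2(\bar m)$, and it turns convolution with $m_\tau$ into $K_\tau$. By (R1), a delay by $s$ multiplies $|h|_t$ by at most $Ce^{s/(2L)}$. Hence, for $\tau\ge1$,
\begin{equation}\label{eq:conv}
 |m_\tau*h|_t\le\vartheta(\tau)|h|_t,\quad|e_L*h|_t\le C|h|_t,\quad|e_L|_t^2\le C\bar m(t),\quad|\one_{(0,\tau]}|_t^2\le C_\tau\bar m(t).
\end{equation}
Let $\tilde\xi(s)=\|\xi_0(s-t)\|\one_{(t,\infty)}(s)$. Its squared norm in $L^2(\bar m)$ is $H_{\xi_0}(t)$. If $t-r>\tau$, then
\[
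 f(t-r)=\int_{t-r}^\infty m(s)\tilde\xi(r+s)\,ds\le(K_\tau\tilde\xi)(r).
\]
Together with \eqref{eq:F}, this gives
\begin{equation}\label{eq:fbound}
 |f\one_{(\tau,\infty)}|_t\le\vartheta(\tau)H_{\xi_0}(t)^{1/2},\qquad|f\one_{(0,\tau]}|_t\le C_\tau(\bar m(t)E(0))^{1/2}.
\end{equation}
Take the norm $|\cdot|_t$ in \eqref{eq:key} and absorb the last term. We obtain
\begin{equation}\label{eq:Z}
 |Z|_t^2\le C\vartheta(\tau)^2H_{\xi_0}(t)+C_\tau\bar m(t)E(0),
\end{equation}
where $C$ does not depend on $\tau$. By \eqref{eq:harnack},
\[
 \|x(t)\|^2\le Z(t)^2\le C|Z|_{t+1}^2,\qquad G(t)\le C\bigl(Z(t)^2+|Z|_t^2\bigr).
\]
In the last bound, $Z(t)^2$ accounts for the ages in $(0,1)$. Since $H_{\xi_0}$ and $\bar m$ are nonincreasing, $\|x(t)\|^2+G(t)$ is also bounded by the right side of \eqref{eq:Z}, with other constants. Now use \eqref{eq:energy} and choose $\tau$ large.

(b)$\Rightarrow$(c). We have $H_{\xi_0}\le\rho_w\|\xi_0\|_w^2$. The weight is bounded on a subset of $(1,2)$ of positive measure. By (R1), this gives $\rho_w(t)\ge c\,m(t+2)\ge c'\bar m(t)$. The upper bound in \eqref{eq:law} follows, and the lower bound always holds.

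(c)$\Rightarrow$(d). The weight $w=1+1/m$ satisfies $\rho_w\le m$.

(d)$\Rightarrow$(a). The map $\iota$ is bounded from $X$ into $\XX_w$.
\end{proof}

By Propositions~\ref{prop:stable}(ii) and~\ref{prop:class}(i), this theorem contains \cite[Corollary~2.21]{B1}, with (K2) as the only remaining condition on the kernel and the weight. Estimate \eqref{eq:point} also contains the prescribed-source bounds of \cite[Theorem~2.19]{B1}, with no condition on the envelope of $H_{\xi_0}$.

\begin{corollary}[Exact constant]\label{cor:const}
Let $m$ be tail-regular and the system stable. If $w(r)\to\infty$ and $m(t)=o(\rho_w(t))$, then $\Tw/\rho_w(t)\to\gamma$.
\end{corollary}
\begin{proof}
By \eqref{eq:point}, the upper limit is at most $\gamma$. Fix $\tau>0$. For $r\le\tau$ the quotient defining $\rho_w(t)$ is at most $m(t)/m(\tau)=o(\rho_w(t))$. For large $t$, almost extremal histories $\xi$ can therefore be chosen with support in $(\tau,\infty)$. They satisfy $\|(0,0,\xi)\|_{\XX_w}^2\le(1+\gamma/\inf_{r>\tau}w)\|\xi\|_w^2$. Apply \eqref{eq:point}, and let $\eta\to0$ and $\tau\to\infty$.
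\end{proof}

\begin{corollary}[Individual trajectories]\label{cor:traj}
Let $m$ be tail-regular and the system stable. If $\varphi$ vanishes almost everywhere on $\mathbb R$, then $E$ decays exponentially. Otherwise $E\asymp H_{\xi_0}+\bar m$, with constants depending on the trajectory. In the latter case, if also $m(t+1)/m(t)\to1$, then
\begin{equation}\label{eq:asym}
 E(t)\sim\frac\gamma2\Bigl(H_{\xi_0}(t)+m(t)\int_0^t\|\varphi(s)\|^2ds\Bigr)\quad\text{as }t\to\infty .
\end{equation}
\end{corollary}
\begin{proof}
The data with $\varphi=0$ form a closed subspace on which $T(t)\iota=\iota S(t)$. There $S(t)$ is a semigroup whose norm tends to zero, so it decays exponentially. In the other case, put $\Lambda^2=H_{\xi_0}+\bar m$. As in \cite[Lemma~2.17]{B1}, $G(t)\ge m(t)\int_0^t\|\varphi\|^2$. Also $H_{\xi_0}(t)\ge m(t+\tau)\int_0^\tau\|\xi_0\|^2$ for every $\tau$. By (R1), the right side of \eqref{eq:asym} is at least $c\Lambda(t)^2$ for large $t$. Together with \eqref{eq:energy} and \eqref{eq:point}, this gives $E\asymp\Lambda^2$.

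Put $\alpha(\tau)=\sup_{t\ge1}|Z\one_{(\tau,\infty)}|_t/\Lambda(t)$. This function is nonincreasing, and it is finite by \eqref{eq:Z}. For nonnegative $k$ and $h$, we have $k*h\le(k\one_{(\tau,\infty)})*h+k*(h\one_{(\tau,\infty)})$ on $(2\tau,\infty)$. Apply this to both convolutions in \eqref{eq:key}, and use (R1), \eqref{eq:conv} and \eqref{eq:fbound}. For large $\tau$ we obtain
\[
 \alpha(2\tau)\le C\bigl(e^{-\tau/(2L)}+\vartheta(\tau)\bigr)+\tfrac12\alpha(\tau).
\]
Hence $\alpha(\tau)\to0$. By \eqref{eq:harnack}, $Z(t)\le C\alpha(t)\Lambda(t+1)=o(\Lambda(t))$. For $t>\tau+1$,
\[
 0\le G(t)-m(t)\int_0^t\|\varphi\|^2\le\bigl(m(t-\tau)-m(t)\bigr)\int_0^\tau\|\varphi\|^2+C\alpha(\tau)^2\Lambda(t)^2+CZ(t)^2 .
\]
Letting $t\to\infty$ and then $\tau\to\infty$ shows that this difference is $o(\Lambda^2)$. Now \eqref{eq:energy} gives \eqref{eq:asym}.
\end{proof}

The right side of \eqref{eq:asym} is the diagnostic that was compared numerically with $E$ in \cite[Section~3.3]{B1}.

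\subsection{Arbitrary kernels and an exact criterion}

Let $m$ be any kernel and put $\mu=m/\kappa_0$. For $0\le q<1$ and a scalar history $\xi$, consider the \emph{creep equation}
\begin{equation}\label{eq:creep}
 y(t)=q\int_0^\infty\mu(s)y(t-s)\,ds\quad(t>0),\qquad y(-r)=\xi(r)\quad(r>0).
\end{equation}
It is the scalar form of \eqref{eq:system} without inertia and instantaneous damping. For $t>0$ its solution is
\begin{equation}\label{eq:y}
 y=q(\phi_\xi+r_q*\phi_\xi),\qquad\phi_\xi(t)=\int_0^\infty\mu(t+r)\xi(r)\,dr,\qquad r_q=\sum_{j\ge1}q^j\mu^{*j}.
\end{equation}
We define
\[
 \rho_{w,q}(t)=\sup_{\|\xi\|_w\le1}\int_0^\infty m(s)|y(t-s)|^2ds .
\]
It suffices to take $\xi\ge0$. The function $\rho_{w,q}$ is nondecreasing in $q$, and $\rho_{w,0}=\rho_w$. For a given weight we fix the indicator function $\chi$ of a subset of $(0,1)$ of positive measure on which $w$ is bounded. Then $\|\chi\|_w<\infty$ and $\phi_\chi(t)\ge c\,m(t+1)$.

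\begin{lemma}[Renewal functions]\label{lem:renewal}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $q<q'<1$, then $r_q*r_q\le Cr_{q'}$.
\item For every $\eps>0$ there are $q<1$ and $c>0$ with $r_q(t)\ge ce^{-\eps t}$ for all $t>0$.
\item For every integer $k\ge2$, we have $\mu^{*k}(t)\ge\frac k2\mu(t)$ for all large $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $r_q*r_q=\sum_j(j-1)q^j\mu^{*j}$.

(ii) Choose $\tau>1$ and $q<1$ with $q\int_{1/\tau}^\tau\mu(s)e^{\eps s}ds\ge1$. The bound holds on $(0,\tau]$ with $c=q\mu(\tau)$. The inequality $r_q\ge q\mu*r_q$ extends it by induction, in steps of length $1/\tau$.

(iii) In the integral defining $\mu^{*k}(t)$, the $k$ regions in which one variable exceeds $t/2$ are disjoint. Since $\mu$ is nonincreasing, each contributes at least $\mu(t)\int_0^{t/2}\mu^{*(k-1)}$. The last integral tends to $1$.
\end{proof}

\begin{theorem}[Transfer for every kernel]\label{thm:all}
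Let $m$ be any kernel.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every stable system there is $q<1$ such that, for every weight,
\[
 c\rho_{w,0}(t)\le\Tw\le C_w\rho_{w,q}(t),\qquad t\ge0 .
\]
\item For every $q<1$ there is a stable damped oscillator, with $V=H=Y=\C$, such that $\Tw\ge c\rho_{w,q}(t)$ for all weights and all $t\ge0$.
\end{enumerate}
Consequently, for a given weight, \eqref{eq:law} holds for all stable systems with kernel $m$ if and only if
\begin{equation}\label{eq:criterion}
 \sup_{t\ge0}\frac{\rho_{w,q}(t)}{\rho_w(t)}<\infty\quad\text{for every }q<1 .
\end{equation}
\end{theorem}
\begin{proof}
(i) Only the upper bound needs proof. Fix an integer $k\ge\max\{2,4C_*\kappa_0\}$. By Lemma~\ref{lem:renewal}(iii), there is $L\ge L_0$ with $C_*m_{L-1}\le\frac12\mu^{*k}$. Here we use that $C_*$ is independent of $L$. Since $Z$ is locally bounded, iteration of \eqref{eq:key} gives
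\[
 Z\le h+r_{q_0}*h,\qquad h=C_*\bigl(E(0)^{1/2}e_L+e_L*f\bigr),\qquad q_0=2^{-1/k}.
\]
Put $\xi(r)=\|\xi_0(r)\|+E(0)^{1/2}\chi(r)$, so that $\|\xi\|_w\le C\|U_0\|_{\XX_w}$. We have $e_L\le\one_{(0,1]}+e_L*\one_{(0,1]}$ and $\one_{(0,1]}\le C\phi_\chi$. Hence $h\le C(\phi_\xi+e_L*\phi_\xi)$. By parts (i) and (ii) of Lemma~\ref{lem:renewal}, there is $q\in(0,1)$, independent of $w$, such that
\[
 \|x\|\le Z\le C(\phi_\xi+r_q*\phi_\xi)\le C'y\quad\text{on }(0,\infty),
\]
where $y$ solves \eqref{eq:creep}. For negative times, $\|\varphi\|\le y$ by construction. Finally, \eqref{eq:creep} and Jensen's inequality give $y(t)^2\le\int_0^\infty\mu(s)y(t-s)^2ds$. By \eqref{eq:energy},
\[
 E(t)\le C\int_0^\infty m(s)y(t-s)^2ds\le C\rho_{w,q}(t)\|U_0\|_{\XX_w}^2 .
\]

(ii) We may assume $q>0$. Choose successively $q'\in(q,1)$, $\eta\in(0,1)$, $\tau>0$ and $\delta>0$ such that
\[
 q\eta+\frac q{q'(1-\eta)}\le1,\qquad\int_0^\tau se^{-s}ds=1-\eta,\qquad e^\tau\int_0^\delta\mu\le\eta .
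\]
Put $\beta=\tau/\delta$, and take $A=\beta^2(1-q')$, $\mathcal D=2\beta$, $\ell=1$ and $\gamma=\beta^2q'/\kappa_0$. This oscillator is stable by Proposition~\ref{prop:stable}(i).

Let $\xi\ge0$ and $\phi=\phi_\xi$. Take the data $\xi_0=-\xi$, $u_0=\phi(0)$ and $v_0=-\beta u_0$. They satisfy $\|U_0\|_{\XX_w}\le C\|\xi\|_w$. The equation becomes $(\partial_t+\beta)^2u=\beta^2q'(\mu*u+\phi)$, so that
\[
 u=\phi(0)e^{-\beta t}+q'\,\Gamma*(\mu*u+\phi),\qquad\Gamma(t)=\beta^2te^{-\beta t}.
\]
By iteration $u\ge0$, and then $e^{\beta t}u(t)$ is nondecreasing. Hence $(\mu\one_{(0,\delta]})*u\le\eta u$. Every nonincreasing $h\ge0$ satisfies $\Gamma*h\ge(1-\eta)h$ on $(\delta,\infty)$. We apply this to $\mu$ and to $\phi$, and use $\phi(0)e^{-\beta t}\ge e^{-\tau}\phi(t)$ on $(0,\delta]$. This gives
\[
 u\ge q'(1-\eta)\,(\mu\one_{(\delta,\infty)})*u+c\phi .
\]
By the choice of $\eta$, the two bounds together yield $u\ge q\mu*u+c'\phi$. Iteration and \eqref{eq:y} give $u\ge c'y$ on $(0,\infty)$. For negative times, $\varphi=y$. By \eqref{eq:energy}, $E(t)\ge c\int_0^\infty m(s)y(t-s)^2ds$. Taking the supremum over $\xi$ proves (ii).

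The last assertion follows from (i) and (ii).
\end{proof}

For later use, take $\xi=\chi$ in \eqref{eq:y} and apply Lemma~\ref{lem:renewal}(ii). For every $\eps>0$ there is $q<1$ such that, for every weight,
\begin{equation}\label{eq:necessary}
 \rho_{w,q}(t)\ge c_w\int_0^tm(t-s)\bigl(m(s+1)^2+e^{-\eps s}\bigr)ds .
\end{equation}

\begin{corollary}[Log-convex kernels]\label{cor:logconvex}
Let $m$ be log-convex on a half-line, and let $w$ be any weight. Then \eqref{eq:law} holds for all stable systems if and only if $t^{-1}\log m(t)\to0$.
\end{corollary}
\begin{proof}
Sufficiency follows from Proposition~\ref{prop:class}(iii) and Theorem~\ref{thm:main}. If the condition fails, the slopes of the concave function $-\log m$ are at least some $\delta>0$ on a half-line. Then $\rho_w(t)\le Ce^{-\delta t}$, and \eqref{eq:necessary} with $\eps<\delta$ contradicts \eqref{eq:criterion}.
\end{proof}

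\section{Applications}\label{sec:appl}

\subsection{Oscillators, strings, plates and waves}

\begin{example}[Instantaneous damping]\label{ex:damped}
The oscillator, string, plate and gradient-memory wave of \cite[Examples~3.1--3.4]{B1} satisfy Proposition~\ref{prop:stable}(i) when their distributed friction is positive. For the string damped only at the observed endpoint, $\|\ell v\|^2\le C\Real d(v,v)$. The multiplier computation in \cite[Example~3.2]{B1} uses the kernel only through $\|Jz\|^2\le\kappa_0\|z\|^2_{\mathcal M_m}$, and it gives \eqref{eq:M}. Thus all these systems are stable for every kernel, including pure step functions.
\end{example}

\begin{example}[Damping by memory alone]
Let $A$ be a strictly positive self-adjoint operator on $H$, and take $Y=V=D(A^{1/2})$, $\ell=I$ and $d=0$. The equation is
\[
 u_{tt}+Au+\gamma\int_0^\infty m(s)A\bigl(u(t)-u(t-s)\bigr)ds=0 .
\]
\emph{It is stable for every such $A$ if and only if \eqref{eq:N} holds.} Sufficiency is Proposition~\ref{prop:stable}(iii). Conversely, suppose that $\omega_n\to\infty$ and $\psi(\omega_n)\to0$. Let $A$ be diagonal in an orthonormal basis $(e_n)$, with eigenvalues
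\[
 \alpha_n=\frac{\omega_n^2}{1+\gamma\kappa_0-\gamma\Real\hat m(i\omega_n)}\le\omega_n^2 .
\]
The velocity component of $\widehat S(\lambda)(0,e_n)$ is $\lambda e_n/\bigl(\lambda^2+\alpha_n[1+\gamma\kappa_0-\gamma\hat m(\lambda)]\bigr)$. As $\lambda\to i\omega_n$, the denominator tends to $i\gamma\alpha_n\psi(\omega_n)/\omega_n$. Hence $\sup\|\widehat S\|\ge1/(\gamma\psi(\omega_n))$ for every $n$, and the system is not stable.
\end{example}

\subsection{Explicit rates}

In this subsection the system is stable and $w(s)=(1+s)^{2\theta}$ with $\theta>0$.

\begin{example}[Power laws]
Let $\bar m(s)\asymp(1+s)^{-p-1}$ with $p>0$. Maximizing the quotient in \eqref{eq:law} and applying Theorem~\ref{thm:main} gives
\[
 \Tw\asymp(1+t)^{-\min\{2\theta,p+1\}} .
\]
For $p\le1$ and $2\theta>p$, neither alternative of \cite{B1} applies, even to the pure power. The result covers staircase kernels. It also covers the singular fractional Zener kernel $-\frac d{ds}\mathrm E_p(-s^p)$, $0<p<1$, where $\mathrm E_p$ is the Mittag-Leffler function. For $m(s)=c(1+s)^{-p-1}$ and $2\theta<p+1$, Corollary~\ref{cor:const} gives
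\[
 \lim_{t\to\infty}t^{2\theta}\Tw=\gamma\,\frac{(2\theta)^{2\theta}(p+1-2\theta)^{p+1-2\theta}}{(p+1)^{p+1}} .
\]
\end{example}

\begin{example}[Stretched exponentials]
The kernel $m(s)=\exp(-s^\beta)$, $0<\beta<1$, is log-convex but not doubling. For $r\ge t$ we have $(r+t)^\beta-r^\beta\asymp tr^{\beta-1}$, and for $r\le t$ this difference is at least $(2^\beta-1)t^\beta$. The supremum defining $\rho_w$ is therefore attained, up to a constant factor, at $r=t^{1/(1-\beta)}$. Hence
\[
 \Tw\asymp(1+t)^{-2\theta/(1-\beta)} .
\]
By Corollary~\ref{cor:traj}, compactly supported histories give $E\asymp m$ whenever $\varphi\ne0$.
\end{example}

\subsection{A kernel for which the transfer fails}

The doubling condition of \cite{B1} cannot be replaced by a polynomial lower bound on $m$, nor by (R1) alone.

\begin{proposition}\label{prop:counter}
Let $w(s)=(1+s)^4$. There is a locally Lipschitz kernel with
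\[
 \frac{(1+s)^{-3}}{\log(e+s)}\le m(s)\le(1+s)^{-3},\qquad\frac3{1+s}\le-\frac{m'(s)}{m(s)}\longrightarrow0,
\]
and a damped oscillator for which $\limsup_{t\to\infty}\Tw/\rho_w(t)=\infty$.
\end{proposition}
\begin{proof}
Let $m(s)=(1+s)^{-3}e^{-g(s)}$, where $g(0)=0$, $g'=1/n$ on disjoint intervals $[s_n,s_n+l_n]$, $n\ge1$, and $g'=0$ elsewhere. Put $g_n=\sum_{k\le n}l_k/k$ and $g_0=s_0=l_0=0$. Inductively, choose $l_n$ and then $s_n$ so large that
\[
 e^{l_n/n-2g_{n-1}}(l_n+3)^{-6}\ge n,\qquad s_n>\max\{l_n+2,\ s_{n-1}+l_{n-1},\ \exp(e^{g_n})\}.
\]
The stated bounds on $m$ and $m'/m$ follow. Since $mw\ge1$, we have $\rho_w\le m$.

Let $t_n=s_n+l_n$. For $s\in[l_n,l_n+1]$,
\[
 m(t_n-s)\ge m(s_n)\ge e^{l_n/n}m(t_n),\qquad m(s+1)\ge e^{-g_{n-1}}(l_n+3)^{-3}.
\]
By \eqref{eq:necessary}, there is $q<1$ with $\rho_{w,q}(t_n)\ge c\,n\,m(t_n)\ge c\,n\,\rho_w(t_n)$. Theorem~\ref{thm:all}(ii) provides the oscillator.
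\end{proof}

This kernel satisfies (K1) and $\kappa(s)\le\frac12(1+s)m(s)$, and it has a finite first moment. The function $\rho_w$ is integrable, and $mw=(1+s)e^{-g}$ satisfies (W). So every hypothesis of \cite[Corollary~2.21]{B1} holds except (K2).

\section{Conclusion}\label{sec:concl}

For tail-regular kernels, the two-sided law holds for all weights exactly when the system is stable, and the energy of every observed trajectory is comparable to $H_{\xi_0}+\bar m$. Flat zones, jumps and a singularity at the origin matter only through stability. For an arbitrary kernel, the creep equation describes the slowest stable systems, and \eqref{eq:criterion} decides whether the law holds for all of them.

We do not claim that tail regularity is necessary for \eqref{eq:criterion}. When \eqref{eq:criterion} fails, the two bounds of Theorem~\ref{thm:all}(i) need not match, and the exact rate of a given system is not determined here.

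\end{document}
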